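# Likelihood Ratio Test for Cointegration Rank: The Sharp Dimension Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansen's trace test is the standard likelihood ratio test for the cointegration rank of a vector autoregression. Its critical values are derived for a fixed number of series $p$, and they are known to fail when $p$ is proportional to the sample size $n$. This paper locates the point at which they start to fail. The first part shows that, in the Gaussian model with any fixed lag order $k$, the test has asymptotically correct size at all ranks and all stable parameter values if and only if $p^2/n\to0$. The second part gives the limiting size of corrected tests under a random walk. The Reinsel–Ahn correction fails at the same boundary, whereas for $k=1$ the factor $1-p/(2n)$ is valid if and only if $p^3/n^2\to0$. The third part shows that Johansen's limiting law with $d$ common trends is asymptotically $\mathcal N(2d^2+2d,\,3d^2)$. The proof starts from a randomized statistic whose moments are products of Gamma functions, and then removes the randomization by deconvolution.

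## 1. Introduction

Cointegrated vector autoregressions describe nonstationary series that are tied together by long-run relations. For a $p$-dimensional series $x_t$, the model with lag order $k$ and a restricted constant is

$$\Delta x_t=\Pi\begin{pmatrix}x_{t-1}\\1\end{pmatrix}+\sum_{i=1}^{k-1}\Gamma_i\Delta x_{t-i}+\epsilon_t,\qquad t=1,\dots,n,\tag{1.1}$$

where the $\epsilon_t$ are independent $\mathcal N(0,\Omega)$ vectors and $\Omega$ is positive definite. The hypothesis of interest is $\operatorname{rank}\Pi\le r$, where $0\le r<p$. We write $d=p-r$.

Let $\lambda_1\ge\dots\ge\lambda_p$ be the squared sample canonical correlations between $\Delta x_t$ and $(x_{t-1}',1)'$, both corrected for the lagged differences. The likelihood ratio statistic is

$$LR=-n\sum_{i=r+1}^p\log(1-\lambda_i).$$

For fixed $p$ and true rank $r$, it converges in distribution to

$$\mathcal J_d=\operatorname{tr}\Big\{\int_0^1 (d\mathsf B)\mathsf F'\Big(\int_0^1\mathsf F\mathsf F'\,du\Big)^{-1}\int_0^1\mathsf F\,(d\mathsf B)'\Big\},$$

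where $\mathsf B$ is a $d$-dimensional Brownian motion and $\mathsf F=(\mathsf B',1)'$ (Johansen, 1991, 1995). This law is continuous. The trace test rejects when $LR$ exceeds its upper $\alpha$-quantile $\mathcal J_d(\alpha)$.

Three questions arise when $p$ grows with $n$. The first is how large $p$ may be. Simulations show over-rejection in quite small systems (Ho and Sørensen, 1996; Gonzalo and Pitarakis, 1999). Onatski and Wang (2018, 2019) explained this by finding the limit of $LR/p^2$ when $p/n$ has a positive limit. In the same regime, Bykhovskaya and Gorin (2022a,b) built a test from the largest roots of a modified problem. These results do not decide what happens when $p=o(n)$. At rank zero the critical value is about $2p^2$, and a shift of order $p$ already changes the size.

The second question is what small-sample corrections achieve. Reinsel and Ahn (1992) multiply $LR$ by $1-kp/n$, and Johansen (2002) derived a Bartlett-type factor. Their justification is for fixed $p$.

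The third concerns nuisance parameters. The distributional results of Bykhovskaya and Gorin concern rank zero. In applications the rank may be of order $p$, and the $\Gamma_i$ may be dense.

Our approach comes from He, Jiang, Wen and Xu (2021), who found the corresponding boundary for multivariate regression; see also He, Meng, Zeng and Xu (2021). They write the moment generating function as a product of Gamma functions, derive a normal limit valid across growth rates, and compare its centering with that of the classical law. No such product is available for $LR$. Bykhovskaya and Gorin (2022a) discovered, however, that replacing the time shift by a random orthogonal matrix produces a Jacobi ensemble, which does have one. We show that this replacement adds an independent Gaussian term of the same order as the fluctuation of $LR$, and we divide that term out. Gaussian integration by parts then handles lags and cointegrating relations.

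Section 2 gives the boundaries and the normal limit. Section 3 treats the nuisance parameters, and Section 4 concludes. Proofs are in the Supplement.

## 2. When does the trace test start to fail?

Throughout, $k\ge1$ and $\alpha\in(0,1)$ are fixed, while $p$, $r$ and the parameters may depend on $n$. Write $\Pi=ab'$, where $a$ and $b$ have $r$ columns. Let $z_t$ stack $b'(x_{t-1}',1)'$ and $\Delta x_{t-1},\dots,\Delta x_{t-k+1}$.

**Condition 1.** There is a constant $C_0$, not depending on $n$, such that:

(a) $z_t$ is stationary with nonsingular covariance $\Sigma_z$, and $\Sigma_z^{-1/2}z_t=\sum_{l\ge1}\Psi_l\Omega^{-1/2}\epsilon_{t-l}$ with $\sum_l\|\Psi_l\|\le C_0$ in operator norm;

(b) if $r\geq 1$, the $r$th largest eigenvalue of $\Omega^{-1}\operatorname{var}\{\Pi(x_{t-1}',1)'\mid\Delta x_{t-1},\dots,\Delta x_{t-k+1}\}$ is at least $1/C_0$.

Part (a) keeps the stationary directions away from a unit root, and part (b) keeps $\Pi$ away from lower rank. The condition is invariant under nonsingular linear transformations of $x_t$, and it involves no sparsity.

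**Theorem 1.** *Let $p=o(n)$. Then $P\{LR>\mathcal J_{p-r}(\alpha)\}\to\alpha$ for every sequence of ranks and models satisfying Condition 1 if and only if*

$$p^2/n\to0.\tag{2.1}$$

Failure beyond (2.1) already occurs under the *random walk null*, where $r=0$, all $\Gamma_i=0$, and $\Delta x_t=\epsilon_t$ for every $t$. For this null we can compute the limiting size, with or without a correction. For a fixed real $\gamma$, put

$$\pi_n(\gamma)=P\{(1-\gamma p/n)\,LR>\mathcal J_p(\alpha)\}.$$

Let $\Phi$ and $z_\alpha$ be the distribution function and upper $\alpha$-quantile of $\mathcal N(0,1)$.

**Theorem 2.** *Assume the random walk null and $p=o(n)$.*

*(i) If $\gamma\ne k-1/2$, or if $p^2=O(n)$, then*

$$\pi_n(\gamma)=1-\Phi\Big\{z_\alpha-\frac{(2k-1-2\gamma)p^2}{\sqrt3\,n}\Big\}+o(1).$$

*(ii) If $k=1$, then*

$$\pi_n(1/2)=1-\Phi\Big(z_\alpha-\frac{5p^3}{6\sqrt3\,n^2}\Big)+o(1).$$

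*In particular, $\pi_n(1/2)\to\alpha$ if and only if $p^3/n^2\to0$.*

For example, let $p^2/n\to1$ and $\alpha=0.05$. The uncorrected test has limiting size $0.14$ for $k=1$ and $0.53$ for $k=2$. The Reinsel–Ahn test ($\gamma=k$) has limiting size $0.013$ for every $k$. It therefore reverses the sign of the distortion without moving the boundary. The only value that remains valid at the boundary is $\gamma=k-1/2$.

Both theorems rest on a normal limit. Let $W_{n,d}$ be the statistic $LR$ for $k=1$, $r=0$ and a $d$-dimensional random walk. With $c=d/n$, define

$$\begin{aligned}\mu_{n,d}&=n^2\{(1+c)\log(1+c)-(1-c)\log(1-c)+(1-2c)\log(1-2c)\}\\&=d^2\{2+c+\tfrac43c^2+O(c^3)\}.\end{aligned}\tag{2.2}$$

**Theorem 3.** *If $d\to\infty$ and $d\le n^{1-\delta}$ for some $\delta>0$, then*

$$\frac{W_{n,d}-\mu_{n,d}-2d}{\sqrt3\,d}\xrightarrow{D}\mathcal N(0,1).\tag{2.3}$$

*If only $d\to\infty$ and $d=o(n)$, then $W_{n,d}=\mu_{n,d}+O_P(d^{5/4})$. Moreover, as $d\to\infty$,*

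$$\frac{\mathcal J_d-2d^2-2d}{\sqrt3\,d}\xrightarrow{D}\mathcal N(0,1).\tag{2.4}$$

**Remark 1.** The function in (2.2) is the first-order limit of Onatski and Wang (2019). Theorem 3 shows that, after adding $2d$, it is accurate on the scale of the fluctuations, however slowly $d$ grows. The constants in (2.4) agree with the leading terms of the response surfaces that Doornik (1998) fitted by simulation. The Jacobi ensemble alone would give the incorrect variance $4d^2$.

## 3. Effect of lags and cointegrating relations

By invariance, assume that $\Omega=I$ and that the last $d$ rows of $\Pi$ vanish. The partial sums of the last $d$ coordinates of $\epsilon_t$ are then the common trends. Let $W_{n,d}$ be computed from them.

**Theorem 4.** *Let $p=o(n)$.*

*(i) Under Condition 1, $LR=W_{n,d}+O_P\{d\,(p/\sqrt n+p^2/n)\}$.*

*(ii) Under the random walk null with $p\to\infty$,*

$$LR=W_{n,p}+2(k-1)p^3/n+o_P(p+p^3/n).$$

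The fluctuation of $W_{n,d}$ is of order $d$, so part (i) makes all nuisance parameters negligible under (2.1). When $d\asymp p$, operator norm bounds alone give this only for $p^3=o(n)$. The cancellation in Lemma 6 below is what reaches the sharp rate.

## 4. Conclusions and Discussions

Johansen's critical values are valid over the stable Gaussian models exactly when $p=o(n^{1/2})$. For the first-order random walk, the correct linear factor extends the range to exactly $p=o(n^{2/3})$.

Our results assume Gaussian errors, a fixed lag order and a restricted constant. The necessity in Theorem 1 concerns validity over all ranks, and a weaker condition may suffice for a single rank with $d\ll p$. For $k\ge2$ we have proved that $\gamma=k-1/2$ is valid under the random walk null when $p=O(n^{1/2})$, but we have not determined its exact boundary.

# Supplement

We write $\|\cdot\|$ and $\|\cdot\|_2$ for the operator and Hilbert–Schmidt norms. Orders of matrices refer to $\|\cdot\|$. The projection on the columns of $Y$ is $P_Y$, and $M_Y=I-P_Y$.

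We write $A\prec a$, or $A=O_\prec(a)$, if every fixed moment of $\|A\|/a$ is bounded for large $n$, uniformly in all other indices. This relation respects sums and products, and it implies $A=O_P(a)$. We use three standard facts.

**(G1)** Let $Y_1,Y_2$ be centered, jointly Gaussian matrices with at most $m$ columns, such that $\operatorname{cov}(Y_ix)\preceq CI$ for unit vectors $x$. For deterministic $H$, the Hanson–Wright inequality and a net argument give

$$HY_1\prec\|H\|_2+\sqrt m\|H\|,\qquad Y_1'HY_2-\mathbb E(Y_1'HY_2)\prec\sqrt m\|H\|_2+m\|H\|.$$

**(G2)** If $a\ge3b/2$ and $a\to\infty$, the pseudoinverse of an $a\times b$ standard Gaussian matrix is $O_\prec(a^{-1/2})$ (Halko et al., 2011, Proposition 10.4).

**(G3)** If $G$ is a standard Gaussian matrix and $u(G)$ is a square integrable field of the same size with square integrable weak derivative, then

$$\mathbb E(\operatorname{tr}G'u-\operatorname{div}u)^2\le\mathbb E\|u\|_2^2+\mathbb E\|\nabla u\|_2^2$$

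(Nualart, 2006, Proposition 1.3.1).

## A. Theorems 1 and 2

We deduce these from Theorems 3 and 4. Passing to subsequences, we may assume that $d$ is constant or tends to infinity. In the second case (2.4) gives

$$\mathcal J_d(\alpha)=2d^2+2d+\sqrt3\,d\,\{z_\alpha+o(1)\}.\tag{A.1}$$

**Sufficiency in Theorem 1.** Under (2.1), Theorem 4(i) gives $LR=W_{n,d}+o_P(d)$. For constant $d$, the classical limit applies to $W_{n,d}$. For $d\to\infty$, we have $\mu_{n,d}=2d^2+o(d)$, and the claim follows from (2.3) and (A.1).

**Theorem 2.** Constant $p$ is covered by the preceding argument, so let $p\to\infty$. Let $T_n$ be the left side of (2.3), and let $\Delta_n$ be the quantity subtracted from $z_\alpha$ in the relevant part of the theorem. By (2.2), (A.1) and Theorem 4(ii),

$$\frac{(1-\gamma p/n)LR-\mathcal J_p(\alpha)}{\sqrt3\,p}=\{1+o(1)\}T_n-z_\alpha+\Delta_n+o_P(1+|\Delta_n|).$$

In part (ii) this uses $LR=W_{n,p}$ and $(1-c/2)(2+c+\frac43c^2)=2+\frac56c^2+O(c^3)$.

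Along a subsequence where $\Delta_n$ has a finite limit, $p=O(n^{2/3})$ and (2.3) applies. Where $|\Delta_n|\to\infty$, it suffices to show $T_n=o_P(|\Delta_n|)$. If $p\le n^{9/10}$, then $T_n=O_P(1)$. Otherwise $T_n=O_P(p^{1/4})$, while $C|\Delta_n|\ge p^3/n^2\ge p^{7/9}$.

**Necessity in Theorem 1.** The random walk null satisfies Condition 1. Take $\gamma=0$ in Theorem 2(i). ∎

## B. Theorem 3

### B.1 Proof of Theorem 3

Let $d\to\infty$ and $c=d/n\to0$. Put $\varepsilon=d^{-1/3}+c^{1/3}$, and fix $\eta\in(0,1/4]$.

**Step 1: a family of statistics.** Let $G$ be the $n\times d$ standard Gaussian matrix of increments. For a skew-symmetric $n\times n$ matrix $K$, define

$$U=K-I,\quad X=UG,\quad S=X'X,\quad P=P_X,\quad M=M_X,$$

$$\Theta=S^{-1}X'G,\quad D=G\Theta,\quad E=MG,\quad \mathcal L(K)=-n\log\frac{\det E'E}{\det G'G}.$$

The matrix $\mathsf O=I+2U^{-1}$ is orthogonal, and

$$X'G+G'X=-2G'G,\qquad G'G=nI+O_\prec(n\sqrt c).\tag{B.1}$$

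Let $K_0$ have entries $1$ below the diagonal and $-1$ above it. For $K=K_0$, row $t$ of $X$ is $2x_{t-1}'$ plus a row not depending on $t$. If $e$ is the last coordinate vector, all entries of $v=Ue$ equal $-1$. Thus $(X,v)$ spans the regressors, and

$$W_{n,d}=\mathcal L(K_0)-n\log\Big\{1-\frac{v'E(E'E)^{-1}E'v}{v'Mv}\Big\}.\tag{B.2}$$

Also for $K=K_0$, $\mathsf O$ is the signed shift $(y_1,\dots,y_n)\mapsto(y_2,\dots,y_n,-y_1)$.

An orthogonal change of basis preserves the law of $G$. We may therefore take $K$ block diagonal, with blocks

$$\kappa_j\mathsf i,\qquad\mathsf i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\kappa_j=\cot\varphi_j,\quad 0<\varphi_j\le\pi/2,\quad j\le n/2.$$

The eigenvalues of $\mathsf O$ on block $j$ are $e^{\pm2i\varphi_j}$. For odd $n$ there is one further zero block of size one. It obeys the same bounds and is negligible in every sum, so we suppress it.

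A subscript $j$ selects the two rows of block $j$, except that $U_j=\kappa_j\mathsf i-I$. Put $w_j=1+\kappa_j^2$ and $t_j=1+c^2w_j$. Then $U_j$ is $\sqrt{w_j}$ times a rotation. Call $K$ *regular* if

$$|n\varphi_j/\pi-j|\le(j+d)^\eta\quad\text{for all }j.$$

The matrix $K_0$ is regular, since its angles are $\pi(j-\frac12)/n$.

**Step 2: comparison.** Let $K_1$ be regular and block diagonal in the same basis as $K_0$. Each $K_s=(1-s)K_0+sK_1$ is regular, and

$$\frac{d}{ds}\mathcal L(K_s)=2n\sum_j\dot\kappa_j\operatorname{tr}\{\mathsf iD_j(E'E)^{-1}E_j'\}.$$

Lemma 3 and (B.1) give $\sup_s\|n(E'E)^{-1}-I\|=O_P(\sqrt c)$. By Lemma 4, the main term of the derivative is

$$-8c^2d\sum_j\frac{\kappa_j\dot\kappa_j}{t_j^2}=4d\,\frac{d}{ds}\sum_j\frac1{t_j}.$$

Since $|\dot\kappa_j|=w_j|\dot\varphi_j|$, the integrated error is of order in probability

$$\varepsilon n\sum_j\int_0^1\frac{c^2w_j}{t_j}|\dot\varphi_j|\,ds\le C\varepsilon\sum_j\min(1,d^2/j^2)(j+d)^\eta\le C\varepsilon d^{1+\eta}.$$

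With $\rho=(\sqrt{1+c^2}-c)^2$, the Poisson kernel expansion reads

$$1-\frac1{t_j}=\frac{c^2}{c^2+\sin^2\varphi_j}=\frac c{\sqrt{1+c^2}}\Big(1+2\sum_{l\ge1}\rho^l\cos2l\varphi_j\Big).$$

Define $\zeta(K)=4c(1+c^2)^{-1/2}\sum_{l\ge1}\rho^l\operatorname{tr}\mathsf O^l$. For $K_0$, the traces vanish unless $n$ divides $l$, so $\zeta(K_0)=O(de^{-d})$. Hence, uniformly over regular $K_1$,

$$\mathcal L(K_1)=\mathcal L(K_0)-d\,\zeta(K_1)+O_P(\varepsilon d^{1+\eta}).\tag{B.3}$$

**Step 3: deconvolution.** Give $K_1$ the ordered angles that arise when $-\mathsf O$ is Haar distributed on $SO(n)$, independently of $G$. By Lemmas 1 and 2, $K_1$ is regular with probability tending to one, and

$$\{\mathcal L(K_1)-\mu_{n,d}\}/d\xrightarrow{D}\mathcal N(-1,4),\qquad\zeta(K_1)\xrightarrow{D}\mathcal N(1,1).$$

Taking $\eta=1/4$ in (B.3) gives $\mathcal L(K_0)=\mu_{n,d}+O_P(d^{5/4})$.

If $d\le n^{1-\delta}$, take $\eta=\min(1,\delta)/4$, so that $\varepsilon d^\eta\to0$. The variables $\mathcal L(K_0)$ and $\zeta(K_1)$ are independent. The characteristic function of $\{\mathcal L(K_0)-\mu_{n,d}\}/d$ therefore converges to

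$$e^{-is-2s^2}\big/e^{-is-s^2/2}=e^{-3s^2/2}.$$

**Step 4: the constant.** Take $K=K_0$, and let $H(G)$ be $U'MU$ or $U'EE'U$. Let $R$ be block diagonal with independent uniform rotations. Then $RG$ has the law of $G$, and $H(RG)=RH(G)R'$.

The projection on each block commutes with the signed shift, so it has constant diagonal. The component of $e$ in that block thus has squared length $2/n$. Consequently the blocks of $R'e$ are independent, symmetric and of fixed length, with covariance $I/n$. Averaging over $R$ gives

$$\mathbb E(e'He-n^{-1}\operatorname{tr}H)^2\le Cn^{-2}\,\mathbb E\|H\|_2^2.$$

By Lemma 3, the two Hilbert–Schmidt norms are $O_\prec(n^2d^{-3/2})$ and $O_\prec(n^2d^{-1/2})$. Lemma 4 then yields

$$v'Mv=(n/d)\{1+o_P(1)\},\qquad\|E'v\|^2=2n\{1+o_P(1)\}.\tag{B.4}$$

So (B.2) becomes $W_{n,d}=\mathcal L(K_0)+2d+o_P(d)$. This proves the first two assertions.

For (2.4), choose $n_d\ge d^4$ so large that the Kolmogorov distance between $W_{n_d,d}$ and $\mathcal J_d$ is at most $1/d$, and apply (2.3). ∎

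### B.2 Lemmas in the proof of Theorem 3

The exact law in the first lemma is due to Bykhovskaya and Gorin (2022a). We include a short derivation.

**Lemma 1.** *If $-\mathsf O$ is Haar distributed on $SO(n)$ and independent of $G$, then $\{\mathcal L(K)-\mu_{n,d}\}/d\xrightarrow{D}\mathcal N(-1,4)$.*

*Proof.* Since $-\mathsf O=(I+K)(I-K)^{-1}$, the density of $K$ is proportional to $\det(I+K)^{-(n-1)}$ (Hua, 1963). By invariance, replace $G$ by the first $d$ coordinate vectors, and partition $K=\begin{pmatrix}A&-B'\\B&A_2\end{pmatrix}$. With $Y=B(I+A'A)^{-1/2}$,

$$e^{-\mathcal L/n}=\frac{\det B'B}{\det(I+A'A+B'B)}=\frac{\det Y'Y}{\det(I+Y'Y)}.$$

We have $\det(I+K)=\det(I+A)\det(I+YY'+\tilde A_2)$, where $\tilde A_2$ is a skew-symmetric translate of $A_2$. Integrate over $\tilde A_2$ after a congruence by $(I+YY')^{1/2}$, whose Jacobian is $\det(I+YY')^{(n-d-1)/2}$. The density of $Y$ is then proportional to $\det(I+Y'Y)^{-(n+d-1)/2}$.

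Thus $Y'Y(I+Y'Y)^{-1}$ has the matrix beta law with parameters $(n-d)/2$ and $b=(2d-1)/2$. It follows that

$$\mathbb Ee^{-s\mathcal L/n}=\prod_{i=1}^d\frac{\Gamma(a_i+s)\Gamma(a_i+b)}{\Gamma(a_i)\Gamma(a_i+b+s)},\qquad a_i=\frac{n-d-i+1}2.$$

The $m$th cumulant of $\mathcal L$ is

$$(m-1)!\,n^m\sum_{i=1}^d\sum_{l\ge0}\{(a_i+l)^{-m}-(a_i+b+l)^{-m}\}\sim(m-1)!\,2^md^2.$$

More precisely, by the midpoint rule the mean is

$$n\sum_{i=1}^d\log\frac{n+d-i}{n-d-i+1}+O(cd)=n\int_0^d\log\frac{n+d-x}{n-d-x}\,dx-d+O(cd).$$

The integral term equals $\mu_{n,d}$. Hence the normalized cumulants converge to those of $\mathcal N(-1,4)$. ∎

**Lemma 2.** *In the setting of Lemma 1, $K$ is regular with probability tending to one, and $\zeta(K)\xrightarrow{D}\mathcal N(1,1)$.*

*Proof.* The angles $2\varphi_j$ form a determinantal process on $[0,\pi]$ with projection kernel $\mathsf s(x-y)+\mathsf s(x+y)$, where

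$$\mathsf s(x)=\frac{\sin\{(n-1)x/2\}}{2\pi\sin(x/2)},$$

and counts in intervals are sums of independent Bernoulli variables (Meckes, 2019, Chapters 3–4). The kernel is bounded by $C\min(n,|x-y|^{-1})$. The count in $[0,x]$ therefore has mean $nx/(2\pi)+O(1)$ and variance $O\{\log(2+nx)\}$.

By Bernstein's inequality, regularity fails at index $j$ with probability at most $C\exp\{-(j+d)^\eta/C\}$. The sum of these bounds tends to zero.

The kernel also gives $|\mathbb E\operatorname{tr}\mathsf O^l|\le2$. For $f(x)=\sum f_l\cos lx$, it gives

$$\operatorname{var}\sum_lf_l\operatorname{tr}\mathsf O^l\le C\iint_{[-\pi,\pi]^2}\frac{\{f(x)-f(y)\}^2}{\sin^2\{(x-y)/2\}}\,dx\,dy=C'\sum_l lf_l^2.$$

Since $\rho=1-2c+O(c^2)$, the terms of $\zeta$ with $l>n/\sqrt d$ contribute $o_P(1)$.

Mixed moments $\mathbb E\prod_l(\operatorname{tr}\mathsf O^l)^{m_l}$ with $\sum lm_l\le n-1$ equal those of independent $\mathcal N(1_{\{l\text{ even}\}},l)$ variables (Hughes and Rudnick, 2003). The sign of $\mathsf O$ does not affect this. Each fixed moment of the truncated sum is thus eventually a Gaussian moment. The mean and variance are asymptotic to $4c\rho^2/(1-\rho^2)\to1$ and $16c^2\rho^2/(1-\rho^2)^2\to1$. ∎

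For a matrix $Y$ with $n$ rows, let $Y_{\rm lo}$ keep the first $\lfloor d/4\rfloor$ blocks of rows and set the others to zero. Put $Y_{\rm hi}=Y-Y_{\rm lo}$. Regularity implies

$$\|U_{\rm hi}\|\le Cn/d,\qquad\|U_{\rm hi}\|_2\le Cn/\sqrt d.$$

**Lemma 3.** *For regular $K$,*

$$S^{-1}\prec d/n^2,\quad X_{\rm hi}\prec n/\sqrt d,\quad G'X_{\rm hi}\prec n,\quad PG\prec\sqrt d,\quad\Theta\prec c.$$

*These bounds also hold after deleting one block of rows, and for the supremum along a segment $K_s$. Furthermore,*

$$MU\prec n/d,\qquad\|MU\|_2\prec n/\sqrt d,\qquad E'U\prec n/\sqrt d.$$

*Proof.* We have $S\succeq C^{-1}(n/d)^2\sum_{j\le d}G_j'G_j$, so (G2) gives the first bound. The next two follow from (G1) and $|\operatorname{tr}U_{\rm hi}|\le n$. For any $Y$,

$$\|PY\|=\|S^{-1/2}X'Y\|\le\|Y_{\rm lo}\|+\|S^{-1}\|^{1/2}\|Y'X_{\rm hi}\|.\tag{B.5}$$

This bounds $PG$, and $\|\Theta\|\le\|S^{-1}\|^{1/2}\|PG\|$. Deleting a block changes none of these arguments. Along a segment, the lower bound on $S$ is uniform, while $\|X_{\rm hi}\|$ and $\|G'X_{\rm hi}\|$ are convex in $s$.

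Finally, multiply $MX=0$ on the right by the pseudoinverse $G_{\rm lo}^+$, as in the analysis of randomized range finders (Halko et al., 2011). This gives

$$MU=U_{\rm hi}-PU_{\rm hi}-MX_{\rm hi}G_{\rm lo}^+.\tag{B.6}$$

The last two terms have rank at most $d$. Also $G_{\rm lo}^+\prec d^{-1/2}$ and $G'MX_{\rm hi}\prec n$. The remaining bounds follow. ∎

**Lemma 4.** *For regular $K$, put $h=\operatorname{tr}\Theta$ and $q=\|\Theta\|_2^2$. Up to factors $1+O_\prec(\varepsilon)$,*

$$h=-cd,\qquad q=3c^2d,\qquad\|MU\|_2^2=n^2/d,\qquad\|E'U\|_2^2=2n^2.$$

*Moreover, $D_j\prec c\sqrt{d/t_j}$, $E_j\prec\sqrt{d/t_j}$, and*

$$\operatorname{tr}(\mathsf iD_jE_j')=-4c^2d\,\kappa_j/t_j^2+O_\prec(\varepsilon cd/t_j).$$

*Proof.* Put $\varepsilon_0=d^{-1/2}+c^{1/2}$.

*Sums over blocks.* If $f(0)=0$ and $|f'(z)|\le A(1+z)^{-2}$, then

$$\frac2d\sum_jf(c^2w_j)=\frac2\pi\int_0^\infty f(x^{-2})\,dx+O(A\varepsilon_0).\tag{B.7}$$

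To see this, note that the counting function of the angles is $n\varphi/\pi+O\{(d+n\varphi)^\eta\}$. The derivative of $f(c^2/\sin^2\varphi)$ is $O\{Ac^2\varphi/(c^2+\varphi^2)^2\}$. Integration by parts therefore replaces the sum by an integral with normalized error $O(Ad^{\eta-1})$. Replacing $\sin\varphi$ by $\varphi$ and extending the range costs $O(Ac)$.

The integral term in (B.7) equals $\sqrt s$ for $f(z)=sz/(1+sz)$. It equals $1/2$ for both $z/(1+z)^2$ and $z^2/(1+z)^2$.

*Deleting a block.* Let $S_{(j)}$ and $\Theta_{(j)}$ be computed without block $j$. They are independent of $G_j$. Put

$$\mathbf g_j=G_jS_{(j)}^{-1}G_j',\qquad\tilde D_j=G_j\Theta_{(j)},\qquad V_j=I+U_j\mathbf g_jU_j'.$$

By the least squares updating formulas, the $j$th diagonal block of $M$ is $V_j^{-1}$, and

$$E_j=V_j^{-1}(G_j-U_j\tilde D_j),\qquad D_j=U_j^{-1}V_j^{-1}U_j\tilde D_j+\mathbf g_jU_j'V_j^{-1}G_j.\tag{B.8}$$

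Let $g=\operatorname{tr}S^{-1}$. Deletion changes $S^{-1}$ and $\Theta$ by matrices of rank at most two. Lemma 3 and (G1) thus give

$$\begin{aligned}\mathbf g_j&=gI+O_\prec(\varepsilon_0c^2),& G_jG_j'&=dI+O_\prec(\varepsilon_0d),\\\tilde D_jG_j'&=hI+O_\prec(\varepsilon_0cd),&\tilde D_j\tilde D_j'&=qI+O_\prec(\varepsilon_0c^2d).\end{aligned}$$

Since $X_{\rm lo}$ has rank at most $d/2$, at least $d/2$ eigenvalues of $S^{-1}$ are at least $\|X_{\rm hi}\|^{-2}$. The same holds after deletion. Hence $g^{-1}\prec c^{-2}$ and, by (G2), $\mathbf g_j^{-1}\prec c^{-2}$. It follows that $V_j^{-1}\prec1/t_j$ and

$$V_j^{-1}=(1+gw_j)^{-1}I+O_\prec(\varepsilon_0c^2w_j/t_j^2).$$

*The values of $g$ and $h$.* Insert this in $\operatorname{tr}P=d$ and use (B.7) with $s=g/c^2$. We get $g=c^2\{1+O_\prec(\varepsilon_0)\}$. By (B.1),

$$h=-\operatorname{tr}(S^{-1}G'G)=-cd\{1+O_\prec(\varepsilon_0)\}.$$

Now $V_j^{-1}=\{I+O_\prec(\varepsilon_0)\}/t_j$, and (B.8) becomes

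$$E_j=\frac{G_j-U_j\tilde D_j}{t_j}+O_\prec\Big(\varepsilon_0\sqrt{d/t_j}\Big),\qquad D_j=\frac{\tilde D_j+c^2U_j'G_j}{t_j}+O_\prec\Big(\varepsilon_0c\sqrt{d/t_j}\Big).$$

This proves the bounds on $D_j$ and $E_j$. Multiplying out gives

$$\begin{aligned}\operatorname{tr}(\mathsf iD_jE_j')&=-2(q-c^2d)\kappa_j/t_j^2+O_\prec(\varepsilon_0cd/t_j),\\\|E_j\|_2^2&=2(d+qw_j)/t_j^2+O_\prec(\varepsilon_0d/t_j).\end{aligned}\tag{B.9}$$

*The value of $q$.* Since $UD=PG$ is orthogonal to $E$,

$$\operatorname{tr}(KDE')=\operatorname{tr}(DE')=\operatorname{tr}(\Theta E'E)=-d^2\{1+O_\prec(\varepsilon_0)\}.\tag{B.10}$$

Let $K_*$ be the part of $K$ on blocks $j>d^2$. By (G1), $G'K_*G\prec n/\sqrt d$ and $K_*G\prec n/d$. Using $E=G-UG\Theta$ and $U'K_*=K_*'K_*-K_*$, we obtain

$$|\operatorname{tr}(K_*DE')|\le d\,\|\Theta\|\,\|E'K_*G\|\prec d^{3/2}.$$

For $j\le d^2$, use (B.9). The errors add up to

$$\varepsilon_0d\sum_{j\le d^2}c\kappa_j/t_j\le C\varepsilon_0d^2\log\min(d,1/c)\le C\varepsilon d^2.$$

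Completing the sum of the main terms and applying (B.7) gives

$$\operatorname{tr}(KDE')=-\frac{d\,(q-c^2d)}{2c^2}+O_\prec(\varepsilon d^2).$$

Comparison with (B.10) yields $q=3c^2d\{1+O_\prec(\varepsilon)\}$. The remaining claims follow from (B.7) and (B.9), because $\|MU\|_2^2=\sum w_j\operatorname{tr}V_j^{-1}$ and $\|E'U\|_2^2=\sum w_j\|E_j\|_2^2$. ∎

## C. Theorem 4

We keep the notation of Section B with $K=K_0$. Let $\tau=\sqrt{p/n}$, and let $\mathbf G=(G_1,G)$ be the $n\times p$ innovation matrix, where $G_1$ now denotes its first $r$ columns. Let $Q$ be an orthonormal basis of the span of $(X,v)$, and put $N=Q'G$. We may assume that $d$ is constant or tends to infinity. Empty blocks are omitted.

### C.1 Proof of part (i)

**Step 1: canonical form.** Standardize $z_t$ to obtain $Z=(Z_1,Z_0)$, whose rows have identity covariance. Here $Z_0$ spans the lagged differences, and $Z_1$ comes from the population residual of the cointegrating relations on them. Modulo the span of $Z_0$, the response matrix is $(Z_1A+G_1,\,G)$. Condition 1(b) gives $\|A^{-1}\|\le C$.

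By (G1) and Lemma 5, the Gram matrix of $(Z,\mathbf G)$ is $n\{I+O_P(\tau)\}$, and

$$Q'(Z,\mathbf G)=O_P(\sqrt p),\qquad N=O_P(\sqrt d),\qquad P_ZQ=O_P(\tau).$$

Summing the last $d$ equations of (1.1) shows that the common trends lie in the span of the $kp+1$ regressors. With probability tending to one, $(Z,Q)$ has full rank $kp+1$ and therefore spans them.

Let $Q_1=M_{Z_0}Z_1(Z_1'M_{Z_0}Z_1)^{-1/2}$ and $Q_2=M_ZQ(Q'M_ZQ)^{-1/2}$. The numbers $\lambda_i/(1-\lambda_i)$ are the eigenvalues of $S_E^{-1}H$, where

$$S_E=\mathbf G'M_{(Z,Q)}\mathbf G=\mathbf G'\mathbf G+O_P(p),\qquad H=B'B,\qquad B=(Q_1,Q_2)'(Z_1A+G_1,\,G).$$

The blocks of $B$ satisfy

$$\begin{aligned}B_{11}^{-1}&=n^{-1/2}\{A^{-1}+O_P(\tau)\},&B_{12}&=n^{-1/2}Z_1'G+O_P(\tau\sqrt p),\\B_{21}&=Q'G_1+O_P(\tau\sqrt p),&B_{22}&=N-n^{-1}Q'ZZ'G+O_P(\tau^2\sqrt p).\end{aligned}$$

With $\tilde Z=Z+(G_1A^{-1},0)$, the Schur complement is

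$$B_*=B_{22}-B_{21}B_{11}^{-1}B_{12}=N-n^{-1}Q'\tilde ZZ'G+O_P(\tau^2\sqrt p).\tag{C.1}$$

The middle term on the right is $O_P(\tau\sqrt p)$.

**Step 2: the small roots.** Put $\ell=B_{21}B_{11}^{-1}$ and $\phi=H_{11}^{-1}H_{12}$. Both are $O_P(\tau)$. Block inversion gives

$$H^{-1}=\begin{pmatrix}H_{11}^{-1}&0\\0&0\end{pmatrix}+\begin{pmatrix}-\phi\\I\end{pmatrix}\{B_*'(I+\ell\ell')^{-1}B_*\}^{-1}(-\phi',I).$$

If $H$ is singular, perturb $H_{22}$ and pass to the limit. We also have

$$\|S_E\|\|H_{11}^{-1}\|=O_P(1),\qquad(-\phi',I)S_E(-\phi',I)'=G'G+O_P(p),\qquad B_*'B_*=O_P(p).$$

Apply Weyl's inequality to $S_E^{1/2}H^{-1}S_E^{1/2}$. The $d$ smallest eigenvalues of $S_E^{-1}H$ then equal those of $(G'G)^{-1}B_*'B_*$, up to factors $1+O_P(\tau^2)$ uniformly. They are $O_P(\tau^2)$, so

$$LR=n\operatorname{tr}\{(G'G)^{-1}B_*'B_*\}+O_P(dp\tau^2).$$

The same formula holds for $W_{n,d}$ with $N$ in place of $B_*$. By (C.1),

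$$LR-W_{n,d}=-2\xi+O_P(dp^2/n),\qquad\xi=n^{-1}\operatorname{tr}(G'QQ'\tilde ZZ'G).$$

**Step 3: the cross term.** For constant $d$, operator norms give $\xi=O_P(p/\sqrt n)$. For $d\to\infty$, apply Lemma 6(a). Lemmas 3 and 5 give

$$\operatorname{tr}(\tilde Z'PZ)\prec dp,\qquad h\prec d^2/n,\qquad\operatorname{tr}(\tilde Z'MUZ)\prec np^2/d.$$

Hence $\xi=O_P(dp^2/n+dp/\sqrt n)$. ∎

### C.2 Proof of part (ii)

Now $d=p$, and $\tilde Z=Z$ consists of lags $1,\dots,k-1$ of $G$. The indices $l,l'$ run over these lags. Define

$$F_{ab}=G'\mathsf O^aP\,\mathsf O^{-b}G,\qquad\Xi_a=n^{-1/2}(G'\mathsf O^aG-n1_{\{a=0\}}I).$$

For bounded indices, Lemma 5 and (G1) give $F_{ab}\prec p$ and $\Xi_a\prec\sqrt p$.

**Step 1: expansion.** We have $LR=-n\log\det(I-V)$ and $W_{n,p}=-n\log\det(I-V_0)$, where

$$V=(G'M_ZG)^{-1}(N-Q'P_ZG)'(I-Q'P_ZQ)^{-1}(N-Q'P_ZG),\qquad V_0=(G'G)^{-1}N'N.$$

Both matrices are $O_P(\tau^2)$, and they differ by $O_P(\tau^3)$. Therefore $LR-W_{n,p}=n\operatorname{tr}(V-V_0)+O_P(p^2\tau^3)$.

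Expand the inverses, including $(Z'Z)^{-1}$. In all terms except $\xi$, replace $QQ'$ by $P$ and lag $l$ of $G$ by $\mathsf O^{-l}G$. These changes have bounded rank and preserve the norm bounds, so they cost $O_P(p^2/n)$. Up to $o_P(p^3/n)$, we obtain

$$\begin{aligned}LR-W_{n,p}=-2\xi+\frac1n\Big\{&\sum_l\operatorname{tr}(F_{00}\Xi_{-l}\Xi_l)+\sum_l\|F_{l0}\|_2^2\\&+\sum_{l,l'}\operatorname{tr}(F_{ll'}\Xi_{l'}\Xi_{-l})+2\sum_l\sum_{a=0}^{k-1}\operatorname{tr}(F_{0l}\Xi_{l-a}\Xi_a)\Big\}.\end{aligned}\tag{C.2}$$

**Step 2: the matrices $F_{ab}$.** Since $U=2(\mathsf O-I)^{-1}$,

$$X'\mathsf O^{-l}G=X'G+2\sum_{a=0}^{l-1}G'\mathsf O^{-a}G=X'G+2nI+O_P(n\tau).\tag{C.3}$$

Put $N_a=S^{-1/2}X'\mathsf O^{-a}G$, so that $F_{ab}=N_a'N_b$. By (C.3) and (B.1),

$$N_lN_l'-N_0N_0'=2nS^{-1/2}(X'G+G'X+2nI)S^{-1/2}+O_P(p\tau)=O_P(p\tau).$$

Lemma 6(b) now gives, up to factors $1+o_P(1)$,

$$\operatorname{tr}F_{00}=2p^2,\qquad\operatorname{tr}F_{ll}=2p^2,\qquad\|F_{l0}\|_2^2=6p^3.$$

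Next, $U\mathsf O^{-l}G=X-2\sum_{a=1}^l\mathsf O^{-a}G$ and $MX=0$. Hence $\operatorname{tr}(G'\mathsf O^lMU\mathsf O^{-l}G)=-2np\{1+o_P(1)\}$. By Lemma 5, returning to the true lags changes this trace by $O_P(n)$. Since $h=-(p^2/n)\{1+o_P(1)\}$, Lemma 6(a) yields

$$\xi=4(k-1)p^3/n+o_P(p+p^3/n).$$

**Step 3: decoupling.** Write $G=G^\flat+G^\sharp$, where $G^\flat$ keeps the blocks $j\le p\tau^{-1/2}$. Removing $G^\flat$ changes $\Xi_a$ by at most $\|G^\flat\|^2/\sqrt n=o_P(\sqrt p)$.

By (G1), $\|UG^\sharp\|^2=o_P(n^2/p)$ and $G^{\sharp\prime}KG^\sharp=o_P(n)$. Together with (B.1), (C.3) and Lemma 3, this shows that each $F_{ab}$ is within $o_P(p)$ of a function of $G^\flat$ alone.

The matrix $G^\sharp$ is independent of $G^\flat$. Its law is unchanged on right multiplication by an independent Haar orthogonal matrix $R$, which conjugates the approximations to the $\Xi_a$. For fixed $A_1$ and $A_2$,

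$$\operatorname{tr}(A_1R'A_2R)=p^{-1}\operatorname{tr}A_1\operatorname{tr}A_2+O_P(\|A_1\|\|A_2\|).$$

Finally, $\operatorname{tr}(\Xi_a\Xi_b)$ has mean $p^21_{\{a+b=0\}}+O(p)$. Its variance is $O(p^3)$, because its summands have bounded variance and are independent unless they share a column of $G$. Thus, for each matrix $F$ occurring in (C.2),

$$\operatorname{tr}(F\Xi_a\Xi_b)=p\,1_{\{a+b=0\}}\operatorname{tr}F+o_P(p^3).$$

Substitution in (C.2) gives the coefficient $(k-1)(-8+2+6+2+0)=2(k-1)$ of $p^3/n$. ∎

### C.3 Lemmas in the proof of Theorem 4

Call $Y$ a *filter* if it has $O(p)$ columns and either equals $\mathsf O^aG$ or has rows $(\sum_{l\ge0}\Psi_l\epsilon_{t-l})'$ with $\sum\|\Psi_l\|\le C$. The matrices $Z$, $\tilde Z$ and $\mathbf G$ are filters. Let $\mathsf L$ be the $n\times n$ nilpotent lag matrix.

**Lemma 5.** *If $d\to\infty$, filters satisfy*

$$PY\prec\sqrt p,\qquad\|Y'MU\|_2\prec n\sqrt{p/d},\qquad Y_1'MUY_2\prec np/d.$$

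*For constant or diverging $d$, $Q'Y=O_P(\sqrt p)$ and $Q'G=O_P(\sqrt d)$.*

*Proof.* Write $Y=Y^\circ+\sum_lT_lGC_l$. Here $Y^\circ$ is independent of $G$ and satisfies the covariance bound in (G1), each $T_l$ is a power of $\mathsf L$ or $\mathsf O$, and $\sum\|C_l\|\le C$.

Let $d\to\infty$. In the original coordinates, the entries of $U_{\rm hi}$ have the form

$$O(1)\pm\frac2n\sum_{j>d/4}\kappa_j\sin\{(2j-1)x\}.$$

They are bounded, because $\kappa_j$ decreases and $j\kappa_j\le Cn$. To check this, reduce to $0<x\le\pi/2$, bound the terms $j\le1/x$ directly, and sum the rest by parts. Hence $\operatorname{tr}(T_l'U_{\rm hi})$ and $\mathbb E(Y_1'U_{\rm hi}Y_2)$ are $O(n)$.

By (G1), $G'T_l'U_{\rm hi}G\prec n$. Treating $Y^\circ$ conditionally on $G$, we get

$$Y'X_{\rm hi}\prec n\sqrt{p/d},\quad Y_{\rm lo}\prec\sqrt p,\quad U_{\rm hi}Y\prec n\sqrt p/d,\quad Y_1'U_{\rm hi}Y_2\prec np/d,$$

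and $\|Y'U_{\rm hi}\|_2\prec n\sqrt{p/d}$. Now (B.5) bounds $PY$, so $Y'MX_{\rm hi}\prec n\sqrt{p/d}$. Inserting these estimates in (B.6) proves the other two displayed claims.

The deterministic vectors $U_{\rm hi}e$ and $e_{\rm lo}$ have norms $O(\sqrt{n/d})$ and $O(\sqrt{d/n})$. Therefore (B.6) also gives $Y'Mv\prec\sqrt{np/d}$. With (B.4) and $QQ'=P+Mvv'M/(v'Mv)$, this bounds $Q'Y$.

For constant $d$, the Gram matrix of $(X/n,v/\sqrt n)$ has an almost surely nonsingular weak limit. Its inner products with $T_lG$ are bounded in $L^2$, uniformly in $l$, and $Q'Y^\circ=O_P(\sqrt p)$ by independence. The bound on $Q'G$ is the case $p=d$. ∎

**Lemma 6.** *Let $d\to\infty$ and $F=G'PG$.*

*(a) $\xi=n^{-1}\{d\operatorname{tr}(\tilde Z'PZ)+h\operatorname{tr}(\tilde Z'MUZ)\}+O_P(p\sqrt{d/n})$.*

*(b) $\operatorname{tr}F=2d^2\{1+o_P(1)\}$ and $\operatorname{tr}F^2=6d^3\{1+o_P(1)\}$.*

*Proof.* We apply (G3) to $G$, holding all other innovations fixed. The fields below are smooth outside the set of rank-deficient $G$, which almost every coordinate line avoids. The bounds below give the required integrability.

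In the direction $\dot G$, the derivative of $PG$ is

$$P\dot G+MU\dot G\Theta+XS^{-1}\dot G'U'E.$$

Write $[H_1,H_2]$ for the map $\dot G\mapsto H_1\dot GH_2$, and $[H_1,H_2]^*$ for $\dot G\mapsto H_1\dot G'H_2$. Both have Hilbert–Schmidt norm $\|H_1\|_2\|H_2\|_2$. The first has trace $\operatorname{tr}H_1\operatorname{tr}H_2$. The trace of the second is bounded by its Hilbert–Schmidt norm.

(a) Replacing $QQ'$ by $P$ is a rank-one change, and it alters $\xi$ by $O_P(p\sqrt{d/n})$. Take $u=Z\tilde Z'PG$. Both $Z$ and $\tilde Z$ have derivative $\sum_{l\ge1}\mathsf L^l\dot GC_l$, so

$$\begin{aligned}\nabla u={}&\sum_{l\ge1}[\mathsf L^l,\,C_l\tilde Z'PG]+\sum_{l\ge1}[ZC_l',\,(\mathsf L^l)'PG]^*\\&+[Z\tilde Z'P,\,I_d]+[Z\tilde Z'MU,\,\Theta]+[Z\tilde Z'XS^{-1},\,U'E]^*.\end{aligned}$$

By Lemmas 3 and 5 and $Z\prec\sqrt n$, the field $u$ and each of these five terms have Hilbert–Schmidt norm $O_\prec(d\sqrt{np})$. The first term has trace zero, because $\operatorname{tr}\mathsf L^l=0$. The third and fourth give the stated main terms. After division by $n$, the remainder in (G3) is $O_P(d\sqrt{p/n})$, which is within the stated error.

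(b) The first claim follows from $\mathcal L(K_0)=\{1+o_P(1)\}\operatorname{tr}F$ and Step 3 of Section B.1. For the second, take $u=PGF$, so that $\operatorname{tr}G'u=\operatorname{tr}F^2$. Then

$$\begin{aligned}\nabla u={}&[P,F]+[MU,\Theta F]+[PGG'P,I_d]+[PGE'U,\Theta]\\&+[XS^{-1},U'EF]^*+[PG,PG]^*+[PG\Theta',U'E]^*.\end{aligned}$$

By Lemma 3, $u$ and all seven terms have Hilbert–Schmidt norm $O_\prec(d^2)$. From $U+U'=-2I$ we have the exact identities

$$\operatorname{tr}(MU)=-(n-d),\qquad\operatorname{tr}(\Theta F)=-\operatorname{tr}(\Theta\Theta'G'G),\qquad\operatorname{tr}(E'UPG)=\|G\|_2^2-\operatorname{tr}F.$$

Therefore (G3) and Lemma 4 give

$$\operatorname{tr}F^2=2d\operatorname{tr}F+n^2q+ndh+o_P(d^3)=(4+3-1)d^3+o_P(d^3).\qquad∎$$
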